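\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}^{1,2}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\textbf{A short proof of Malliavin differentiability for time delayed BSDE with jumps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Delong and Imkeller proved that the solution of a L\'evy driven backward stochastic differential equation (BSDE) with a time delayed generator is Malliavin differentiable, and they identified the equations solved by the derivatives. We give a short proof of the whole theorem, under a weaker smallness condition. The BSDE is written as a fixed point equation for one real valued process. A single linear estimate makes this equation a contraction and keeps its iterates bounded in the Malliavin--Sobolev norm. The fixed point is therefore differentiable, and differentiating the fixed point equation identifies the derivative. Convergence of the derivatives of the iterates is never needed.
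\end{abstract}

\section{Introduction}

The Malliavin derivative of the solution of a BSDE solves another BSDE, and its trace is the control process. For Brownian noise this goes back to Pardoux and Peng \cite{PP} and to El Karoui, Peng and Quenez \cite{EPQ}. Delong and Imkeller \cite[Theorem 4.1]{DI} extended it to equations
$$Y(t)=\xi+\int_t^Tf(r,X(r))\,dr-\int_t^TZ(r)\,dW(r)-\int_t^T\!\!\int_{\R_0}U(r,y)\,\tilde M(dr,dy),$$
where $\tilde M$ is a compensated jump measure and $X(r)$ is an average of the past values of $(Y,Z,U)$. Their theorem is the starting point of the regularity theory in \cite{RRZ}.

The proof in \cite{DI} shows that the derivatives of the Picard iterates converge to the solution of a candidate equation. The jump derivative is a quotient by the jump size, so this takes separate estimates for small and large jumps and an interchange of two limits. The same scheme appears for equations without delay in \cite{FT}. For such equations, Geiss and Steinicke \cite{GS} weakened the assumptions. They also gave a rigorous proof of the chain rule for random functions that the argument requires, using Sugita's description of the Malliavin--Sobolev spaces. In the Brownian case, Mastrolia, Possama\"i and R\'eveillac \cite{MPR} replaced the iterates by difference quotients along Cameron--Martin shifts, for which they proved a new characterization of these spaces.

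Our proof takes the process $g=f(\cdot,X)$ as the only unknown. It solves $g=\Phi(g)$ for a contraction $\Phi$ with constant $\theta<1$, and the estimate that gives the contraction also gives
$$\|D\Phi(g)\|\le C(1+\|g\|)+\theta\|Dg\|.$$
Hence the fixed point is differentiable, and we may apply $D$ to both sides of $g=\Phi(g)$. No limit is taken in a differentiated equation, small jumps play no special role, and no shift of the Brownian path is used. We need two rules of calculus and prove both. The first says that $D$ commutes with solving a BSDE whose generator is a given process. It replaces the rules for differentiating stochastic integrals in \cite[Section 3]{DI}. The second is the chain rule for random functions, which we obtain by a convolution.

The individual devices are classical. Deducing differentiability from a uniform bound is the usual method for forward equations, see \cite[Lemma 1.2.3 and Theorem 2.2.1]{N} and, for L\'evy noise, \cite{BN}. It is also mentioned for BSDE in the introduction of \cite{MPR}. Evaluating a random field at a random point through an approximate identity is familiar from anticipating calculus \cite{OP}. The weighted estimates of Section 2 are variants of those in \cite{EPQ,DI}. Our contribution is to combine these devices so that the convergence argument disappears.

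Section 2 contains the linear estimate and the existence theorem. Section 3 states the standard facts that we quote and proves the two rules. The main theorem is stated and proved in Section 4.

\section{Existence and uniqueness}

Fix $T<\infty$, put $\R_0=\R\setminus\{0\}$, and let $\lambda$ be Lebesgue measure. We work on the canonical L\'evy space $\Omega=\Omega_W\times\Omega_N$ of \cite{SUV}. It carries a Brownian motion $W$ and an independent Poisson random measure $N$ on $[0,T]\times\R_0$ with intensity $\lambda\otimes\nu$. Let $(\F_t)$ be the completed natural filtration, $\F=\F_T$ and $\E_t=\E[\,\cdot\,|\F_t]$. Put
$$m(dz)=z^2\nu(dz),\qquad \tilde M(dt,dz)=z\,\big(N(dt,dz)-dt\,\nu(dz)\big).$$
We assume $0<m(\R_0)<\infty$. (If $\nu=0$, omit everything that refers to jumps.) On $[0,T]\times\R$ define
$$q=\lambda\otimes(\delta_0+m),\qquad Q(dt,dz)=dW(t)\,\delta_0(dz)+\tilde M(dt,dz).$$
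We use three spaces.
\begin{itemize}
\item $\mathbb S^2$ consists of the adapted c\`adl\`ag processes $Y$ with $\E\sup_t|Y(t)|^2<\infty$.
\item $\mathbb H^2_q$ consists of the predictable $V\in L^2(\PP\otimes q)$. We identify $V$ with the pair $(Z,U)$, where $Z(t)=V(t,0)$ and $U(t,y)=V(t,y)$ for $y\ne0$. Then $\int V\,dQ=\int Z\,dW+\int U\,d\tilde M$.
\item $\G$ is the Hilbert space of product measurable processes $g$ such that $g(r)$ is $\F_r$-measurable for a.e.\ $r$ and
$$\|g\|^2=\E\int_0^Te^{\beta r}|g(r)|^2dr<\infty.$$
Here $\beta>0$ is fixed. The same notation is used for $\R^3$-valued processes.
\end{itemize}
On $\R^3$ we always use the norm $|x|^2=x_1^2+x_2^2+x_3^2/m(\R_0)$.

Let $\alpha$ be a probability measure on $[-T,0]$. For a pair $\Theta=(Y,V)$ defined on $[-T,T]$, the delayed average is
$$A\Theta(r)=\int_{-T}^0\Big(Y(r+v),\ Z(r+v),\ \int_{\R_0}U(r+v,y)\,m(dy)\Big)\,\alpha(dv).$$
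Fix $K>0$. A product measurable $\phi:\Omega\times[0,T]\times\R^3\to\R$ is an \emph{admissible generator} if $\phi(\cdot,x)\in\G$ for all $x$ and, for $\PP\otimes\lambda$-a.e.\ $(\omega,r)$,
\begin{equation}\label{lip}
|\phi(r,x)-\phi(r,x')|\le\sqrt K\,|x-x'|,\qquad x,x'\in\R^3.
\end{equation}
Given such a $\phi$ and $\eta\in L^2(\PP)$, consider
\begin{equation}\label{bsde}
Y(t)=\eta+\int_t^T\phi(r,A\Theta(r))\,dr-\int_{(t,T]\times\R}V\,dQ.
\end{equation}
Solutions $\Theta=(Y,V)$ are sought in $\mathbb S^2\times\mathbb H^2_q$, with one of two conventions for the past.
\begin{itemize}
\item A solution \emph{started at $s\in[0,T]$} satisfies \eqref{bsde} on $[s,T]$ and vanishes on $[-T,s)$.
\item A solution \emph{started at $s=-T$} satisfies \eqref{bsde} on $[0,T]$, and $Y(t)=Y(0)$, $V(t,\cdot)=0$ for $t<0$.
\end{itemize}
The second convention is used for the original equation, the first for its derivatives. The relevant constants are
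$$\kappa=\int_{-T}^0e^{-\beta v}\alpha(dv),\qquad \theta^2=\Big(T^2+\frac1\beta\Big)K\kappa .$$
The letter $C$ denotes finite constants that may change from line to line.

By the martingale representation theorem, every $H\in L^2(\PP)$ can be written as $H=\E H+\int RH\,dQ$, where $R:L^2(\PP)\to\mathbb H^2_q$ is linear with norm at most one. For $\eta\in L^2(\PP)$ and $g\in\G$ define $S(\eta,g)=(Y,V)$ by
\begin{equation}\label{S}
Y(t)=\E_t\Big[\eta+\int_t^Tg(r)\,dr\Big],\qquad V=R\Big(\eta+\int_0^Tg(r)\,dr\Big),
\end{equation}
with $Y(t)=Y(0)$ and $V(t,\cdot)=0$ for $t<0$. By Doob's inequality, $S$ is a bounded linear map into $\mathbb S^2\times\mathbb H^2_q$. Put $S_s=\one_{[s,T]}S$, so that $S_{-T}=S$. The pair $S_s(\eta,g)$ is the solution started at $s$ of \eqref{bsde} with $g(r)$ in place of $\phi(r,A\Theta(r))$. It is the only one, because the difference of two such solutions is a martingale with terminal value zero.

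\begin{lem}\label{est}
There is a constant $C$ such that, for all $s$, $\eta$ and $g$,
$$\sqrt K\,\|AS_s(\eta,g)\|\le C\|\eta\|_{L^2(\PP)}+\theta\|g\|.$$
\end{lem}

\begin{proof}
Let $\Theta=(Y,V)$ with $V=0$ at negative times. Jensen's inequality and the identity $e^{\beta r}=e^{-\beta v}e^{\beta(r+v)}$ give
\begin{equation}\label{A}
\|A\Theta\|^2\le\kappa\Big(T\sup_{|t|\le T}e^{\beta t}\,\E Y(t)^2+\E\int e^{\beta t}V^2dq\Big).
\end{equation}
Multiplying $\Theta$ by $\one_{[s,T]}$ can only decrease the right-hand side. By linearity it suffices to bound that side for $S(\eta,0)$ and for $S(0,g)$. For $S(\eta,0)$ it is at most $C\,\E\eta^2$. For $S(0,g)$, the Cauchy--Schwarz inequality in \eqref{S} gives $e^{\beta t}\E Y(t)^2\le T\|g\|^2$, and It\^o's formula for $e^{\beta t}Y(t)^2$ gives
$$Y(0)^2+\beta\|Y\|^2+\E\int e^{\beta t}V^2dq=2\,\E\int_0^Te^{\beta t}Y(t)g(t)\,dt\le\beta\|Y\|^2+\frac1\beta\|g\|^2.$$
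So the right-hand side of \eqref{A} is at most $\kappa(T^2+1/\beta)\|g\|^2$.
\end{proof}

\begin{thm}\label{exist}
Let $\theta<1$, let $\eta\in L^2(\PP)$ and let $\phi$ be admissible. For each $s\in\{-T\}\cup[0,T]$, equation \eqref{bsde} has a unique solution started at $s$. It equals $S_s(\eta,g)$, where $g$ is the unique solution in $\G$ of
\begin{equation}\label{fix}
g=\phi\big(\cdot,AS_s(\eta,g)\big).
\end{equation}
\end{thm}

\begin{proof}
If $\Theta$ is a solution, then $g=\phi(\cdot,A\Theta)$ lies in $\G$ by \eqref{A}, and $\Theta=S_s(\eta,g)$. Thus $g$ solves \eqref{fix}. Conversely, if $g$ solves \eqref{fix}, then $S_s(\eta,g)$ is a solution. By \eqref{lip} and Lemma \ref{est}, the right-hand side of \eqref{fix} is a contraction of $\G$ with constant $\theta$.
\end{proof}

\section{Two rules of Malliavin calculus}

We recall the framework of \cite{SUV}. Every $H\in L^2(\PP)$ has an orthogonal expansion $H=\sum_nI_n(h_n)$ in multiple integrals with respect to $Q$, with symmetric kernels $h_n\in L^2(q^{\otimes n})$. Write $J_nH=I_n(h_n)$. Then
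$$D_{s,z}H=\sum_{n\ge1}nI_{n-1}\big(h_n((s,z),\cdot)\big),\qquad \E\int|DH|^2dq=\sum_{n\ge1}n\,\E(J_nH)^2,$$
and $\DD$ is the space on which the last sum is finite. Restricting the series to $z=0$ and to $z\neq0$ defines operators $D^W$ and $D^N$, each with the domain on which its series converges in $L^2$. These domains intersect in $\DD$. The operators $D$, $D^W$, $D^N$ are closed. In particular, they commute with Bochner integrals that converge in the graph norm.

We quote three standard facts. Below, $\omega^{s,z}$ is the path $\omega$ with a jump of size $z\ne0$ added at time $s$.
\begin{description}
\item[(F1)] Multiple integrals are iterated It\^o integrals. Thus, for $h\in L^2(q)$ and $h_t=h\one_{[0,t]\times\R}$,
$$\E_tI_n(h^{\otimes n})=I_n(h_t^{\otimes n}),\qquad \big(RI_n(h^{\otimes n})\big)(t,y)=n\,h(t,y)\,I_{n-1}(h_t^{\otimes(n-1)}),$$
the second identity holding $\PP\otimes q$-a.e.
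\item[(F2)] If $\psi\in C_c^\infty(\R^d)$ is deterministic and the components of $F$ lie in the domain of $D^W$, then so does $\psi(F)$, and $D^W\psi(F)=\nabla\psi(F)\cdot D^WF$. See \cite[Section 3]{SUV} and \cite[Proposition 1.2.3]{N}.
\item[(F3)] If $B$ is a $\PP$-null set, then $\omega^{s,z}\notin B$ for $\PP\otimes\lambda\otimes m$-a.e.\ $(\omega,s,z)$. A variable $H\in L^2(\PP)$ lies in the domain of $D^N$ if and only if $(H(\omega^{s,z})-H(\omega))/z$ lies in $L^2(\PP\otimes\lambda\otimes m)$, and then this quotient is $D^NH$. See \cite[Section 5]{SUV} and \cite[Section 3.2]{GS}.
\end{description}

Let $(\Lambda,\pi)$ be a finite measure space. Call $G\in L^2(\PP\otimes\pi)$ \emph{differentiable} if $G(a)\in\DD$ for a.e.\ $a$ and $DG\in L^2(\PP\otimes\pi\otimes q)$. Equivalently, the sum
\begin{equation}\label{lsc}
\|DG\|^2=\sum_{n\ge1}n\,\|J_nG\|^2_{L^2(\PP\otimes\pi)}
\end{equation}
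is finite. On such fields $D$ is again a closed operator. The space $\mathbb L^{1,2}$ consists of the adapted differentiable fields for $\pi=q$. For $g\in\G$ we take $\pi(dr)=e^{\beta r}dr$, so that $\|Dg\|^2=\int\|D_{s,z}g\|^2q(ds,dz)$.

\begin{lem}\label{linear}
Let $\eta\in\DD$, let $g\in\G$ be differentiable, and let $\Theta=(Y,V)=S(\eta,g)$. Then $Y(t)\in\DD$ for every $t$, and $Y$, $V$ and $A\Theta$ are differentiable. For $q$-a.e.\ $(s,z)$ we have $D_{s,z}g\in\G$ and
$$D_{s,z}\Theta=S_s(D_{s,z}\eta,D_{s,z}g),\qquad D_{s,z}A\Theta=AS_s(D_{s,z}\eta,D_{s,z}g).$$
\end{lem}

\begin{proof}
We claim that, for $H\in\DD$, both $\E_tH$ and $RH$ are differentiable and
\begin{equation}\label{comm}
D_{s,z}\E_tH=\one_{\{s\le t\}}\E_tD_{s,z}H,\qquad D_{s,z}(RH)(t,y)=\one_{\{s\le t\}}(RD_{s,z}H)(t,y).
\end{equation}
For $H=I_n(h^{\otimes n})$, fact (F1) shows that the two sides of these identities are both equal to
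$$n\,h_t(s,z)\,I_{n-1}(h_t^{\otimes(n-1)})\qquad\text{and}\qquad n(n-1)\,h_t(s,z)\,h(t,y)\,I_{n-2}(h_t^{\otimes(n-2)}),$$
respectively. By polarization, such variables span a dense subspace of $\DD$. Since $\E_t$ and $R$ are bounded and $D$ is closed, the claim follows.

The first identity in \eqref{comm}, applied to $g(r)=\E_rg(r)$, shows that $D_{s,z}g\in\G$. Now apply \eqref{comm} to the two formulas in \eqref{S} and move $D$ inside the time integrals. This gives the formula for $D\Theta$ on $[0,T]$. At negative times both sides vanish, because $Y(0)$ is deterministic. Since $S$ is bounded, $D\Theta$ is square integrable. Finally, by Fubini's theorem the integrals defining $A\Theta(r)$ are Bochner integrals in $\DD$ for a.e.\ $r$. Hence $DA\Theta=AD\Theta$, which is square integrable by Lemma \ref{est}.
\end{proof}

For a random function $\varphi$, the symbol $(D\varphi)(X)$ means that we differentiate $\varphi(x)$ for fixed $x$ and then substitute $x=X$. The next rule is close to \cite[Lemma 3.5 and Theorem 3.12]{GS}, which are not used in its proof.

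\begin{lem}\label{chain}
Let $\varphi:\Omega\times\R^3\to\R$ be measurable and, almost surely, $C^1$ and $\sqrt K$-Lipschitz in $x$. Suppose that $\varphi(x)\in\DD$ for all $x$, and that $D\varphi(x)$ has a jointly measurable version which is $L$-Lipschitz in $x$, $\PP\otimes q$-a.e. For a square integrable random vector $X$ and $p\in\R^3$ put
\begin{equation}\label{gen}
\varphi_X^{s,z}(p)=\begin{cases}(D_{s,0}\varphi)(X)+\nabla\varphi(X)\cdot p,&z=0,\\[1mm]
\big(\varphi(\omega^{s,z},X+zp)-\varphi(\omega,X)\big)/z,&z\ne0,\end{cases}
\end{equation}
where $X=X(\omega)$. Then the following hold.

\noindent 1. For $\PP\otimes q$-a.e.\ $(\omega,s,z)$, the function $\varphi_X^{s,z}$ is $\sqrt K$-Lipschitz and, for all $p$,
\begin{align}
\varphi_X^{s,z}(p)&=(D_{s,z}\varphi)(X+zp)+\big(\varphi(X+zp)-\varphi(X)\big)/z\quad\text{if }z\ne0,\label{unshift}\\
|\varphi_X^{s,z}(p)|&\le|D_{s,z}\varphi(0)|+L|X|+\sqrt K\,|p|.\label{growth}
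\end{align}
2. If $X\in(\DD)^3$, then $\varphi(X)\in\DD$ and $D_{s,z}[\varphi(X)]=\varphi_X^{s,z}(D_{s,z}X)$.
\end{lem}

\begin{proof}
1. By (F3), for a.e.\ $(\omega,s,z)$ with $z\neq0$, the function $\varphi(\omega^{s,z},\cdot)$ is $\sqrt K$-Lipschitz and
$$\varphi(\omega^{s,z},x)=\varphi(\omega,x)+zD_{s,z}\varphi(\omega,x)$$
for all rational $x$, hence for all $x$. This gives the Lipschitz property and \eqref{unshift}. For $z=0$ the Lipschitz property is clear. In both cases $\varphi_X^{s,z}(0)=(D_{s,z}\varphi)(X)$, and \eqref{growth} follows.

2. By (F3) we have $X(\omega^{s,z})=X+zD_{s,z}X$, so the increment quotient of $\varphi(X)$ is $\varphi_X^{s,z}(D_{s,z}X)$. This is square integrable by \eqref{growth}, so (F3) proves the assertion for $D^N$.

For $D^W$, subtract $\varphi(0)$ from $\varphi$. We may then assume that $|\varphi(a)|\le\sqrt K|a|$ and $|D^W\varphi(a)|\le L|a|$. Let $\rho_n$ be a smooth probability density on $\R^3$ supported in $\{|a|\le1/n\}$. Let $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty(\R^3)$ equals $1$ near $0$. For a function $u$ on $\R^3$ write $u_n=\rho_n*(\chi_nu)$. For fixed $a$ the variable $\varphi(a)$ is bounded, so (F2) gives
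$$D^W\big[\varphi(a)\rho_n(X-a)\big]=\rho_n(X-a)\,D^W\varphi(a)+\varphi(a)\,\nabla\rho_n(X-a)\cdot D^WX.$$
The variable in brackets and its derivative are bounded in $L^2$, uniformly for $a$ in the support of $\chi_n$. Integrating against $\chi_n(a)\,da$, we obtain
$$D^W[\varphi_n(X)]=(D^W\varphi)_n(X)+\nabla\varphi_n(X)\cdot D^WX.$$
The functions $\varphi$, $D^W\varphi$ and $\nabla\varphi$ are continuous in $x$. Hence $\varphi_n$, $(D^W\varphi)_n$ and $\nabla\varphi_n=\rho_n*\nabla(\chi_n\varphi)$ converge to them pointwise. The first two are bounded by $C(1+|x|)$. The third is bounded by $C$, since $|\nabla\chi_n|\le C/n$ and $|\varphi|\le Cn$ on the support of $\chi_n$. Dominated convergence in $L^2$ and the closedness of $D^W$ finish the proof.
\end{proof}

\section{Differentiability of the solution}

We make the following assumptions.
\begin{description}
\item[(H1)] The terminal value $\xi$ lies in $\DD$.
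\item[(H2)] The generator $f$ is admissible, and $f(\omega,r,\cdot)$ is $C^1$ for a.e.\ $(\omega,r)$.
\item[(H3)] $f(r,x)\in\DD$ for all $(r,x)$, the process $f(\cdot,0)$ is differentiable, and, for some $L<\infty$ and a.e.\ $(\omega,r,s,z)$,
$$|D_{s,z}f(r,x)-D_{s,z}f(r,x')|\le L|x-x'|,\qquad x,x'\in\R^3.$$
\end{description}
In (H3) we take a jointly measurable version of $Df$. One is obtained by choosing measurable versions for rational $x$ and extending by continuity. The extension is a version for every $x$ because $D$ is closed.

Assumptions (A1)--(A9) of \cite{DI} imply (H1)--(H3) with the same $K$. The only point to check is \eqref{lip}. In \cite{DI}, the squared increment of the generator is bounded by $K$ times
$$\int_{-T}^0\Big(|\Delta y(r+v)|^2+|\Delta z(r+v)|^2+\int_{\R_0}|\Delta u(r+v,\cdot)|^2dm\Big)\alpha(dv),$$
where $\Delta y,\Delta z,\Delta u$ are the differences of the argument paths. For constant paths this is exactly \eqref{lip}, by our choice of norm on $\R^3$. The smallness condition of \cite{DI} is
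$$\delta:=\Big(8T+\frac1\beta\Big)K\kappa\max\{1,T\}<1,$$
and $\theta^2\le\delta$. So the next theorem contains \cite[Theorem 4.1]{DI}.

\begin{thm}\label{main}
Assume \textbf{(H1)}--\textbf{(H3)}, and that $\theta<1$ for some $\beta>0$.

\noindent 1. The equation
$$Y(t)=\xi+\int_t^Tf(r,A\Theta(r))\,dr-\int_{(t,T]\times\R}V\,dQ,\qquad0\le t\le T,$$
with $Y(t)=Y(0)$ and $V(t,\cdot)=0$ for $t<0$, has a unique solution $\Theta=(Y,V)=(Y,Z,U)$ in $\mathbb S^2\times\mathbb H^2_q$. Put $X=A\Theta$.

\noindent 2. For $q$-a.e.\ $(s,z)$, the equation
$$Y^{s,z}(t)=D_{s,z}\xi+\int_t^Tf_X^{s,z}\big(r,A\Theta^{s,z}(r)\big)\,dr-\int_{(t,T]\times\R}V^{s,z}\,dQ,\qquad s\le t\le T,$$
with $\Theta^{s,z}(t)=0$ for $t<s$, has a unique solution $\Theta^{s,z}=(Y^{s,z},V^{s,z})$ in $\mathbb S^2\times\mathbb H^2_q$. Here
\begin{align*}
f_X^{s,0}(r,p)&=(D_{s,0}f)(r,X(r))+\nabla f(r,X(r))\cdot p,\\
f_X^{s,z}(r,p)&=\frac{f(\omega^{s,z},r,X(r)+zp)-f(\omega,r,X(r))}{z},\qquad z\ne0.
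\end{align*}
3. The processes $Y$, $Z$ and $U$ lie in $\mathbb L^{1,2}$, and $(Y^{s,z},Z^{s,z},U^{s,z})$ is a version of $(D_{s,z}Y,D_{s,z}Z,D_{s,z}U)$.
\end{thm}

\begin{proof}
Step 1) \emph{The equations are well posed.} Part 1 is Theorem \ref{exist} with $s=-T$. Moreover $\Theta=S(\xi,g)$, where $g$ is the fixed point of the contraction
$$\Phi(\gamma)=f\big(\cdot,AS(\xi,\gamma)\big),\qquad\gamma\in\G.$$
For a.e.\ $r$, the function $f(r,\cdot)$ satisfies the assumptions of Lemma \ref{chain}. By part 1 of that lemma and Fubini's theorem, for $q$-a.e.\ $(s,z)$ the generator $f_X^{s,z}$ satisfies \eqref{lip} and is square integrable for each $p$. By Lemma \ref{linear}, $D_{s,z}f(\cdot,x)$ is adapted for rational $x$, hence for all $x$. So $f_X^{s,z}$ is adapted, by \eqref{gen} for $z=0$ and by \eqref{unshift} for $z\neq0$. Thus it is admissible, and Theorem \ref{exist} gives part 2.

\medskip
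\noindent Step 2) \emph{The fixed point is differentiable.} Let $\gamma\in\G$ be differentiable and put $X_\gamma=AS(\xi,\gamma)$. Lemmas \ref{linear} and \ref{chain} give
\begin{equation}\label{DPhi}
D_{s,z}\Phi(\gamma)=f_{X_\gamma}^{s,z}\big(\cdot,AS_s(D_{s,z}\xi,D_{s,z}\gamma)\big).
\end{equation}
By \eqref{growth} and Lemma \ref{est},
$$\|D_{s,z}\Phi(\gamma)\|\le\|D_{s,z}f(\cdot,0)\|+L\|X_\gamma\|+C\|D_{s,z}\xi\|_{L^2(\PP)}+\theta\|D_{s,z}\gamma\|.$$
Take norms in $L^2(q)$. Since $q$ is finite and $\|X_\gamma\|\le C(1+\|\gamma\|)$, we find that $\Phi(\gamma)$ is differentiable and
$$\|D\Phi(\gamma)\|\le C(1+\|\gamma\|)+\theta\|D\gamma\|,$$
with $C$ independent of $\gamma$. The iterates $g_0=0$, $g_{k+1}=\Phi(g_k)$ converge to $g$ in $\G$, so they are bounded in $\G$. Since $\theta<1$, it follows that $\sup_k\|Dg_k\|<\infty$. Each term of the series \eqref{lsc} is continuous on $\G$, so Fatou's lemma gives $\|Dg\|\le\sup_k\|Dg_k\|<\infty$.

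\medskip
\noindent Step 3) \emph{Identification.} We may now take $\gamma=g=\Phi(g)$ in \eqref{DPhi}. For $q$-a.e.\ $(s,z)$ this reads
$$D_{s,z}g=f_X^{s,z}\big(\cdot,AS_s(D_{s,z}\xi,D_{s,z}g)\big),$$
which is the fixed point equation \eqref{fix} for the BSDE in part 2. Theorem \ref{exist} and Lemma \ref{linear} therefore give
$$\Theta^{s,z}=S_s(D_{s,z}\xi,D_{s,z}g)=D_{s,z}\Theta.$$
Lemma \ref{linear} also shows that $Y$ and $V$ are differentiable. They are adapted and $m$ is finite, so $Y,Z,U\in\mathbb L^{1,2}$.
\end{proof}

The trace formula of \cite[Corollary 4.1]{DI} comes out of the same computations.

\begin{cor}
Under the assumptions of Theorem \ref{main}, $Z$ is a predictable version of $t\mapsto Y^{t,0}(t)$, and $U$ is a predictable version of $(t,y)\mapsto Y^{t,y}(t)$, $y\ne0$.
\end{cor}

\begin{proof}
By (F1), the Clark--Ocone formula $(RH)(t,y)=\E_tD_{t,y}H$ holds for $H=I_n(h^{\otimes n})$, and so by continuity for all $H\in\DD$. Take $H=\xi+\int_0^Tg(r)\,dr$, so that $RH=V$. By \eqref{comm}, $D_{t,y}g(r)=0$ for $r<t$. Hence, $\PP\otimes q$-a.e.,
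$$V(t,y)=\E_t\Big[D_{t,y}\xi+\int_t^TD_{t,y}g(r)\,dr\Big]=Y^{t,y}(t).$$
\end{proof}

\end{document}
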